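\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\aw}{\ensuremath{\mathrm{AW}[*]}}
\DeclareMathOperator{\adj}{adj}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Tournaments with Relations of Arbitrary Arity]
{First Order Logic and Twin-Width in Tournaments\\ with Relations of Arbitrary Arity}
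\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a dichotomy for hereditary classes of tournaments equipped with finitely many relations of any arity~$r$.
On one side are the classes which can be interpreted in binary structures of bounded twin-width.
They are monadically NIP, have at most exponential growth, and have fixed parameter tractable first-order model checking.
Every other class contains one of finitely many obstructions, interprets all graphs, has \aw-hard model checking, and has growth at least $\floor{n/r}!\cdot 2^{\Omega(\sqrt n)}$.
This threshold is optimal up to a factor~$2^{o(n)}$.

The dichotomy was proved for $r=2$ by Geniet and Thomassé. For $r\ge3$ it is new even when the tournament is a linear order.
For plain tournaments, we improve their lower bound and show that the least superexponential growth is $\floor{n/2}!\cdot 2^{\Theta(\sqrt n)}$.

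The main tool is a polynomial time algorithm which encodes a structure from the tractable side as a binary structure of linear size and bounded twin-width.
Oriented graphs of bounded independence number may replace tournaments throughout.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Tournaments with constraints of higher arity}
When candidates are compared two at a time, the results form a tournament.
The rules for selecting a committee need not be pairwise, however: three candidates may be unable to serve together although any two of them can.
If $R$ lists the forbidden triples, then an admissible dominating committee of at most $k$ members exists when
\[
\exists x_1\dots\exists x_k\ \Big(\bigwedge_{h,i,j}\neg R(x_h,x_i,x_j)\ \wedge\ \forall y\ \bigvee_i (x_i=y\vee x_i\to y)\Big).
\]
This is an instance of \emph{first-order (FO) model checking}, the problem of deciding whether an $n$-vertex structure satisfies a sentence~$\phi$.
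One would like to know on which classes it is \emph{fixed parameter tractable} (FPT), that is, solvable in time $f(\phi)\cdot n^{O(1)}$.

Geniet and Thomassé~\cite{GT} answered this for hereditary classes of tournaments, possibly equipped with further \emph{binary} relations.
The tractable classes are those of bounded twin-width, and they are also characterised by logical and enumerative conditions.
This extends the theorem of Bonnet et al.~\cite{tww4} on ordered graphs.
Both results stop at arity two, as does the definition of twin-width.
Passing to incidence graphs does not help.
The ternary relation $x<y<z$ is as simple as the order itself, yet its incidence graphs contain the $1$-subdivision of every graph as an induced subgraph.

\subsection{Main results}
We remove the restriction on arity.
Fix a finite relational signature~$\Sigma$ of maximum arity $r\ge2$, with a distinguished binary symbol~$E$.
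Call a class of finite $\Sigma$-structures \emph{dense} if, for some constant~$\alpha$, the relation $E$ is always an oriented graph of independence number at most~$\alpha$.
Tournaments, and in particular linear orders, correspond to $\alpha=1$.
Nothing is assumed about the other relations.
The \emph{growth} of a class is its number of $n$-vertex structures up to isomorphism.

\begin{theorem}\label{thm:main}
For a hereditary dense class $\Sc$ of $\Sigma$-structures, the conditions below are equivalent.
The hypothesis $\mathrm{FPT}\ne\aw$ is made for (2) and (3) only.
\begin{enumerate}
\item Some class of binary structures of bounded twin-width interprets~$\Sc$.
\item FO model checking in $\Sc$ is FPT.
\item FO model checking in $\Sc$ is not \aw-hard.
\item $\Sc$ does not interpret the class of all graphs.
\item $\Sc$ is monadically NIP.
\item The growth of $\Sc$ is $2^{O(n)}$.
\item The growth of $\Sc$ is less than $\floor{n/r}!$ for infinitely many~$n$.
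\end{enumerate}
\end{theorem}

For $r=2$, condition (1) says that $\Sc$ itself has bounded twin-width, and we recover the dichotomy of~\cite{GT}.
The lower bounds on growth proved there are $(\floor{n/2}-1)!$ for tournaments, and $(n/2)!/c^n$ for dense binary structures.
The next result improves both for large $n$, and is essentially optimal in every arity.

\begin{theorem}\label{thm:growth}
A hereditary dense class which is not monadically NIP has growth at least
\[ \floor{n/r}!\cdot 2^{\sqrt n/(5r)} \]
for all large $n$.
For each $r\ge2$, there is such a class, made of linear orders with one $r$-ary relation, whose growth is at most $\floor{n/r}!\cdot 2^{O(n^{1-1/r})}$.
For $r=2$ there is also such a class of tournaments.
\end{theorem}

The dichotomy is governed by a finite list of hereditary classes $\Fc_\eta$, depending only on~$\Sigma$, which we call \emph{obstructions}.
They encode permutations between two sequences of tuples, and are defined in Section~\ref{sec:forbidden}.

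\begin{theorem}\label{thm:obstructions}
A hereditary dense class is monadically NIP if and only if it contains no obstruction.
\end{theorem}

In the absence of obstructions, the arity can be reduced efficiently.

\begin{theorem}\label{thm:encoding}
There is an interpretation $\Phi$, depending only on $\Sigma$, with the following property.
Let $\Sc$ be a hereditary dense class containing no obstruction.
Then for some constant $c$, given $S\in\Sc$ on $n$ vertices, one can compute in time $c\cdot n^{O(r)}$ a binary structure $B$ on at most $cn$ vertices with $\Phi(B)=S$, and a contraction sequence for $B$ of width at most~$c$.
\end{theorem}

\subsection{Overview of the proof}
The difficulty in higher arity is that two sets of vertices may interact through vertices lying anywhere else in the structure.
We capture this by a relation between just two sets, that of being \emph{linked}.
Its main property is that a relation which has high rank between two groups of sets must link one set of the first group to one set of the second.
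Linked pairs will play the role of the non-homogeneous pairs in twin-width.

Following~\cite{GT}, we order the vertices by a binary search tree for~$E$.
If there is a large grid of linked intervals, Ramsey arguments produce an obstruction.
If there is none, intervals can be merged greedily so that each is linked to few others.
During this process, the tuples taken from given intervals have boundedly many types over the intervals not linked to them.
Each tuple is assembled from shorter ones at the moment when its intervals become connected by links, and only boundedly many kinds of assembly occur at each step.
These assemblies are the vertices of the binary structure of Theorem~\ref{thm:encoding}.

For the other side of the dichotomy we prove the following.

\begin{theorem}\label{thm:hard}
Every obstruction efficiently interprets the class of all graphs, and has growth at least $\floor{n/r}!\cdot2^{\sqrt n/(5r)}$ for all large~$n$.
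\end{theorem}

Let us deduce Theorems~\ref{thm:main} and~\ref{thm:obstructions}, using the known results stated in Theorems~\ref{thm:tww} and~\ref{thm:biorders}.
Suppose that $\Sc$ contains no obstruction.
Theorem~\ref{thm:encoding} gives~(1), which implies (5) because transductions preserve bounded twin-width, and (5) implies~(4).
A sentence about $S$ translates through $\Phi$ into a sentence about $B$, for which we have a contraction sequence.
This gives (2), and hence~(3).
There are only $2^{O(n)}$ binary structures over the signature of $B$ with at most $cn$ vertices and twin-width at most $c$, which gives (6) and~(7).
Suppose now that $\Sc$ contains an obstruction.
By Theorem~\ref{thm:hard}, conditions (3), (4), (6) and (7) fail, and therefore so do (2), (5) and~(1).
This also proves the lower bound of Theorem~\ref{thm:growth}; the upper bound is Lemma~\ref{lem:example}.

We note a consequence for classes in which no tournament is given.

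\begin{corollary}
A class of finite structures over a finite relational signature has a monadically NIP expansion by a linear order if and only if it is interpreted by a class of binary structures of bounded twin-width.
\end{corollary}
\begin{proof}
The hereditary closure of a monadically NIP class is monadically NIP, so Theorem~\ref{thm:main} gives one direction.
For the other, order the binary structures using Theorem~\ref{thm:tww}(d), and keep this order in the interpretation.
\end{proof}

\subsection{Context and related works}
The closest results are the binary dichotomies of~\cite{GT,tww4}.
Very recently, Dreier, Mählmann and Toruńczyk~\cite{DMT2} proved that model checking is FPT on all monadically NIP classes of graphs and of binary structures, complementing their hardness theorem~\cite{DMT1}.
That result does not cover higher arity.
Nor does monadic NIP alone imply exponential growth or bounded twin-width, as cubic graphs show.

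In arbitrary arity, Braunfeld and Laskowski~\cite{BL2} proved that a hereditary class which is not monadically NIP is not NIP and has superexponential growth.
In particular, the implication from (6) to (5) in Theorem~\ref{thm:main} is theirs.
They conjecture that for homogeneous $\omega$-categorical structures, monadic NIP implies at most exponential growth~\cite[Conjecture~1]{BL1}.
Applied to the class of finite substructures, Theorem~\ref{thm:main} proves this implication when the signature is finite and includes a linear order or a tournament.
Simon and Toruńczyk~\cite{ST} proved a grid theorem for monadically NIP classes of any arity, from which they derive a decomposition in the ordered binary case.

For ordered hypergraphs, Balogh, Bollobás and Morris~\cite{BBM} and Klazar and Marcus~\cite{KM} extended the Marcus--Tardos theorem~\cite{MT}.
This gives a jump from exponential to factorial growth under monotonicity assumptions.
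Jumps at lower speeds were studied by Hančl and Klazar~\cite{HK}.
Theorem~\ref{thm:main} gives the exponential to factorial jump for all hereditary classes of ordered $r$-uniform hypergraphs.

Several of our tools have precedents.
Search tree orders and the choice of a heavy branch come from~\cite{GT}.
The greedy merging of intervals goes back to Guillemot and Marx~\cite{GM} and is used in~\cite{tww1,tww4}.
Making an encoding of permutations canonical by a Ramsey argument is done in~\cite{tww4,GT}.
Local types along a contraction sequence were developed by Gajarský, Pilipczuk, Przybyszewski and Toruńczyk~\cite{GPPT}.
Finally, our uniform arrays and splitting sets are finite versions of indiscernibility and mutual indiscernibility.
The principle that dependence is witnessed by pairs is familiar in monadically NIP theories, see~\cite{BL1,BL3}.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} collects definitions and the results we cite.
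Section~\ref{sec:links} introduces linked sets.
Section~\ref{sec:forbidden} defines the obstructions and proves Theorem~\ref{thm:hard}.
Section~\ref{sec:bst} shows that a search tree order creates no new obstruction, and Section~\ref{sec:extraction} extracts obstructions from grids of linked intervals.
Section~\ref{sec:arity} proves Theorem~\ref{thm:encoding}.

\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\dots,n\}$. Structures are finite.
Classes are closed under isomorphism, and are \emph{hereditary} if closed under induced substructures.

\subsection{Relational structures}
The vertex set of $S$ is $V(S)$.
To simplify notation, we regard every relation of $\Sigma$ as $r$-ary, by adding positions on which it does not depend.
We write $a\to b$ for $E(a,b)$.
An oriented graph has neither loops nor pairs of opposite edges.
Thus exactly one of the following holds: $a=b$, $a\to b$, $b\to a$, or $a,b$ are distinct and non-adjacent.
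The \emph{adjacency} $\adj(a,b)$ records which one.
A vertex $z$ \emph{distinguishes} $a$ and $b$ if $\adj(a,z)\ne\adj(b,z)$.
The \emph{atomic type} of a tuple over a set $W$ is the set of atomic formulas with parameters in $W$, including equalities, that it satisfies. By default $W$ is empty.

\subsection{Biorders and uniform arrays}
A \emph{biorder} $U$ is a set with two linear orders $<_1,<_2$; biorders up to isomorphism are the same as permutations.
We write $u\ll w$ when $u<_1w$ and $u<_2w$. A sequence is \emph{increasing} if it increases for~$\ll$.
Given $Z\subseteq U$, the elements lying before or after all of $Z$ in each of the two orders form the four \emph{quadrants} around~$Z$.
A \emph{module} is a set which is an interval of both orders.

We use three kinds of \emph{index sets}: linear orders $[N]$, cubes $[N]^3$, and biorders.
The \emph{order type} of a tuple of indices records all comparisons ($<$, $=$ or $>$) between its entries.
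In a cube this is done in each coordinate, and in a biorder for both orders.
A function of tuples is \emph{invariant} if it depends only on the order type.
A copy of $[N]^3$ in a larger cube is a product of three $N$-element sets.

\begin{theorem}\label{thm:ramsey}
For every index set $U$, integer $k$ and finite set $\Gamma$, there is an index set $U'$ of the same kind such that every map $(U')^k\to\Gamma$ is invariant on some copy of~$U$.
\end{theorem}
This is respectively Ramsey's theorem, the product Ramsey theorem~\cite{GRS}, and the Ramsey theorem for permutations~\cite{BF}, applied once for each order type of $k$-tuples.

An \emph{array} over $U$ in $S$ is a tuple $v=(v_1,\dots,v_r)$ of maps $U\to V(S)$, called its \emph{tracks}.
It is \emph{uniform} if the atomic type of $(v_p(u_i))_{p,i\in[r]}$ is an invariant function of $(u_1,\dots,u_r)$.
The resulting map from order types to atomic types is the \emph{scheme} of~$v$.
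There are finitely many schemes.
By Theorem~\ref{thm:ramsey}, for every $U$ there is $U'$ such that any array over $U'$ restricts to a uniform array over a copy of~$U$.

\subsection{Matrices}
Geneson~\cite{Gen} proved that a permutation matrix in which every column is doubled has a linear extremal function.
Applied to the $L\times L$ grid permutation, this reads as follows.

\begin{theorem}[\cite{Gen}]\label{thm:geneson}
For every $L$ there is $d_L$ such that any $N\times N$ $0,1$-matrix with at least $d_LN$ ones has $L$ disjoint intervals of rows and $L$ disjoint intervals of columns for which each of the $L^2$ resulting cells contains two ones in a common row.
\end{theorem}

\subsection{First-order logic and twin-width}
We follow the conventions of~\cite{GT}.
An \emph{interpretation} $\Phi$ is given by FO formulas without parameters: one selects a set of vertices, and the others define the new relations on this set.
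A \emph{transduction} first adds a fixed number of arbitrary unary predicates, then applies an interpretation.
A class $\Cc$ \emph{interprets}, respectively \emph{transduces}, a class $\Dc$ if $\Dc\subseteq\Phi(\Cc)$ for some such~$\Phi$.
The interpretation is \emph{efficient} if a preimage in $\Cc$ of any $D\in\Dc$ can be computed in polynomial time.
This yields an FPT reduction from model checking in $\Dc$ to model checking in~$\Cc$.
All three notions are transitive.
A class is \emph{monadically NIP} if it does not transduce all graphs.

\begin{theorem}[{see \cite[Section~2]{GT} and \cite{DFT}}]\label{thm:biorders}
The class of all biorders efficiently interprets the class of all graphs, on which FO model checking is \aw-hard.
\end{theorem}

In a binary structure, disjoint sets $I,J$ are \emph{homogeneous} if each relation is constant on $I\times J$ and constant on $J\times I$.
The \emph{error degree} of a partition is the largest number of other parts to which one part is not homogeneous.
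A \emph{contraction sequence} goes from the partition into singletons to the partition with one part, merging two parts at each step.
Its \emph{width} is the largest error degree reached, and the \emph{twin-width} is the least possible width.
Unary predicates are treated as sets of loops.

\begin{theorem}\label{thm:tww}
Let $\Cc$ be a class of bounded twin-width over a finite binary signature.
\begin{enumerate}
\item[(a)] Given a contraction sequence of width $k$, a sentence $\phi$ can be tested on an $n$-vertex structure of $\Cc$ in time $f(k,\phi)\cdot n$~\cite{tww1}.
\item[(b)] Every class of binary structures transduced by $\Cc$ has bounded twin-width. In particular $\Cc$ is monadically NIP~\cite{tww1}.
\item[(c)] The growth of $\Cc$ is $2^{O(n)}$~\cite[Corollary~7.3]{perm}.
\item[(d)] The structures of $\Cc$ can be expanded by linear orders so that twin-width remains bounded~\cite{tww1,tww4}.
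\end{enumerate}
\end{theorem}

\section{Linked sets}\label{sec:links}
Let $v$ be a uniform array over $[L]$, where $L\ge r$, and let $R\in\Sigma$.
The truth value
\[ F(s_1,\dots,s_r)=R\big(v_1(s_1),\dots,v_r(s_r)\big) \]
is invariant. Hence it extends uniquely to an invariant function on $\mathbb Q^r$, and is determined by the restriction of $v$ to any $r$ indices.
A set $X\subseteq[r]$ \emph{splits} $F$ if $F(\bar s)$ depends only on the order types of the restrictions of $\bar s$ to $X$ and to $[r]\setminus X$.
Two distinct positions are \emph{tied} if no splitting set contains exactly one of them.

\begin{lemma}\label{lem:tied}
If $X$ does not split $F$, then some $p\in X$ is tied to some $q\notin X$.
\end{lemma}
\begin{proof}
The splitting sets include $\varnothing$ and are closed under complement.
Let $Z,Z'$ be two of them, let $\bar s\in\mathbb Q^r$, and let $h$ exceed all differences between entries of $\bar s$.
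Add $h$ to the entries in $Z$, and then $2h$ to the entries in~$Z'$.
Neither step changes the value of~$F$.
The order type of the resulting tuple is determined by the order types of $\bar s$ on the four cells of the Venn diagram of $Z,Z'$.
Hence $Z\cap Z'$ splits $F$, and the splitting sets form a Boolean algebra.
If for all $p\in X$ and $q\notin X$ some splitting set $Z_{p,q}$ contained $p$ and not $q$, then $X=\bigcup_{p\in X}\bigcap_{q\notin X}Z_{p,q}$ would split~$F$.
\end{proof}

Two sets $A,B\subseteq V(S)$ are \emph{$L$-linked} if, for some uniform array $v$ over $[L]$ and some relation $R$, there are tied positions $p,q$ such that $v_p$ takes values in $A$ and $v_q$ takes values in~$B$.
The other tracks may lie anywhere.
This relation is symmetric, and is preserved when $A$, $B$ or $S$ is enlarged.
If $v_p$ is constant then $\{p\}$ splits $F$, so a singleton is linked to no set.
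For fixed $L$, being $L$-linked is a first-order property of $A$ and $B$, expressed by quantifying over the $rL$ values of~$v$.

\begin{lemma}\label{lem:rank}
For each $L\ge r$ there is $K=K(L)$ such that the following holds.
Let $R\in\Sigma$, $X\subseteq[r]$ and $A_1,\dots,A_r\subseteq V(S)$.
View $R$ as a $0,1$-matrix with rows $\prod_{p\in X}A_p$ and columns $\prod_{q\notin X}A_q$.
If it has more than $K$ distinct rows, then $A_p$ and $A_q$ are $L$-linked for some $p\in X$ and $q\notin X$.
For fixed $L$, such a pair can be found in time $|V(S)|^{O(r)}$.
\end{lemma}
\begin{proof}
Choose $N$ so that every array over $[N]$ has a uniform restriction to $L$ indices, and let $K=2^N$.
Start with $K$ distinct rows.
For $i=1,\dots,N$, choose a column $\bar y_i$ which is not constant on the remaining rows.
Keep the rows having a most frequent value in this column, and let $\bar x_i$ be one of the discarded rows.
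Then $R(\bar x_i,\bar y_i)\ne R(\bar x_j,\bar y_i)$ for all $i<j$.
The tuples $(\bar x_i,\bar y_i)$ form an array over $[N]$; restrict it to a uniform array over~$[L]$.
The value of $F$ at $(1,\dots,1)$ changes when the entries in $X$ are replaced by~$2$.
So $X$ does not split $F$, and Lemma~\ref{lem:tied} applies.
Once the $\bar x_i,\bar y_i$ are chosen, the search involves only $rN$ vertices.
\end{proof}

\section{Forbidden classes of structures}\label{sec:forbidden}

\subsection{Crossings and obstructions}
Let $v$ be an array over a biorder $U$, let $R\in\Sigma$, and partition $[r]$ into $X$ and~$Y$.
Put $\bar x(u)=(v_p(u))_{p\in X}$ and $\bar y(u)=(v_q(u))_{q\in Y}$.
These data form a \emph{coding} of $U$ if, for some truth value~$\varepsilon$,
\begin{equation}\label{eq:coding}
R(\bar x(u),\bar y(u))\ne\varepsilon\ \text{ for all }u,
\qquad
R(\bar x(u),\bar y(w))=\varepsilon\ \text{ for all }u\ll w.
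\end{equation}
A track $v_p$ \emph{follows} $<_i$ if $v_p(u)\to v_p(w)$ for all $u<_iw$, or $v_p(w)\to v_p(u)$ for all $u<_iw$.
A \emph{crossing} is a coding in which the non-constant tracks of $X$ follow $<_1$ and those of $Y$ follow~$<_2$.
A crossing of $U$ restricts to a crossing of any subset of~$U$.

Given $\alpha$, call a biorder \emph{rich} if it contains all biorders of size $\max(3,r,\alpha+1)$.

\begin{lemma}\label{lem:tracks}
Let $v$ be a uniform array over a rich biorder, in a structure where $E$ is an oriented graph of independence number at most~$\alpha$.
Then any two tracks are equal or have disjoint images, and each track is constant or follows one of $<_1,<_2$.
\end{lemma}
\begin{proof}
If $v_p(u)=v_q(u)$ for some $u$, then $v_p=v_q$ by uniformity.
Suppose that $v_p(u)=v_q(w)$ with $u\ne w$.
Each two-element biorder $\{u',u''\}$ extends by an element $w'$ such that $(u',w')$ and $(u'',w')$ have the order type of $(u,w)$.
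By richness and uniformity, $v_p$ is therefore constant, and likewise~$v_q$.
This proves the first assertion and, taking $p=q$, that non-constant tracks are injective.

For an injective track and $u<_1w$, the adjacency of $v_p(u)$ and $v_p(w)$ depends only on whether $u<_2w$.
In both cases it is an edge, as otherwise richness gives an independent set of size $\alpha+1$.
The track follows $<_1$ if the two cases give the same direction, and $<_2$ otherwise.
\end{proof}

Suppose that a dense class $\Sc$ \emph{has all crossings}: each biorder has a crossing in some member of~$\Sc$.
Take a nested sequence of rich biorders which eventually contains every biorder.
By Theorem~\ref{thm:ramsey} each of them has a uniform crossing, and infinitely many of these crossings share the same $R$, $X$, $\varepsilon$ and scheme~$\eta$.
By restriction, every biorder $U$ has a crossing with these data.
Let $\Fc_\eta(U)$ be the substructure induced by its tracks.
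It depends only on $\eta$ and $U$, and can be computed from $U$ in polynomial time.
The hereditary closure $\Fc_\eta$ of all the $\Fc_\eta(U)$ is called an \emph{obstruction}.
There are finitely many obstructions, and by construction:

\begin{lemma}\label{lem:contains}
A hereditary dense class with all crossings contains an obstruction.
\end{lemma}

Fix an obstruction $\Fc_\eta$ for the rest of this section.
By Lemma~\ref{lem:tracks}, the vertex set of $\Fc_\eta(U)$ is $C\uplus([m]\times U)$, where $|C|+m\le r$.
The vertices of $C$ are the \emph{constants}, and $[m]$ numbers the distinct non-constant tracks, which we simply call the tracks of~$\Fc_\eta$.
The vertex $(p,u)$ has track $p$ and index $u$; we also say that it lies \emph{over}~$u$.
Each track comes from exactly one of $X,Y$, according to the order it follows.
Uniformity means that the truth of an atomic formula depends only on which constants and tracks occupy its positions, and on the order type of the indices.

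Two tracks $p,p'$ are in the same \emph{bundle} if, for all $U$, no vertex $(q,w)$ with $w\ne u$ distinguishes $(p,u)$ and $(p',u)$.
If $p,p',p''$ belong to a bundle $\beta$ and $u\ne w$, then
\[ \adj((p',u),(p'',w))=\adj((p,u),(p'',w))=\adj((p,u),(p,w)). \]
Hence there is an order $<_\beta$, equal to $<_1$, $<_2$ or the reverse of one of them, such that
\begin{equation}\label{eq:bundle}
(p',u)\to(p'',w)\qquad\text{for all }p',p''\in\beta\text{ and }u<_\beta w.
\end{equation}

\subsection{Growth}
\begin{lemma}\label{lem:growth}
The growth of $\Fc_\eta$ is at least $\floor{n/r}!\cdot2^{\sqrt n/(5r)}$ for all large~$n$.
\end{lemma}
\begin{proof}
Exchanging $X$ with $Y$ and replacing $(<_1,<_2)$ by $(>_2,>_1)$ preserves~\eqref{eq:coding}.
We may thus assume that the number $m'$ of tracks coming from $X$ is at most $m/2$.
Set
\[ j=\floor{\sqrt n/(4r)},\qquad k=\floor{(n-|C|-4m-jm')/m}. \]
Consider a biorder $Z=A\uplus B$ with $|A|=j$, $|B|=k$ and $A<_2B$, in which $A$ is increasing.
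Up to isomorphism, there are $\binom{k+j}{j}k!$ choices of $(Z,A)$.
Extend $Z$ to a biorder $U$ by adding four \emph{corners}, one in each quadrant around $Z$, and one spare index.
In $\Fc_\eta(U)$, keep the constants, all vertices over $B$ and over the corners, and the vertices over $A$ whose track comes from~$X$.
Bring the total to $n$ by keeping fewer than $m$ vertices over the spare index.
Give names to the fewer than $5r$ kept vertices which are not over~$Z$.
We show that this named structure determines $(Z,A)$.

Let $X_u$ and $Y_u$ be the sets of kept vertices over $u$ whose track comes from $X$ and $Y$ respectively.
The bundle of an unnamed vertex is determined by its adjacency to the vertices over the corners.
By~\eqref{eq:bundle}, the unnamed vertices of a bundle $\beta$ form a sequence of groups of size $|\beta|$, one for each index, with all edges going from earlier to later groups.
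This sequence is unique, because two distinct sets of equal size cannot both send edges to all of their complements.
We therefore recover the sets $X_u$ for $u\in Z$, listed according to $<_1$, and the sets $Y_w$ for $w\in B$, listed according to~$<_2$.

We may not be able to tell the tracks apart within these sets.
Call a tuple $\bar x'$ from $X_u\cup C$ a \emph{candidate} for $\bar x(u)$ if $R(\bar x',\bar y')=R(\bar x(u),\bar y')$ for each corner $o$ and each tuple $\bar y'$ from $Y_o\cup C$.
The right-hand side is known from $\eta$, so candidates can be recognised.
By uniformity, the same equality then holds for tuples $\bar y'$ from $Y_w\cup C$ whenever $w\ne u$.
Define candidates for $\bar y(w)$ symmetrically.
If $u\ne w$ and $\bar x',\bar y'$ are candidates for $\bar x(u),\bar y(w)$, then
\[ R(\bar x',\bar y')=R(\bar x(u),\bar y')=R(\bar x(u),\bar y(w)). \]
Define a matrix with rows $(Z,<_1)$ and columns $(B,<_2)$ by putting a $1$ at $(u,w)$ exactly when some such pair of candidates gives a value other than~$\varepsilon$.
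By~\eqref{eq:coding}, the entry is $1$ when $u=w$, and $0$ when $u\ll w$.
Consider the first row~$u$.
If $u\in A$ it is zero, and if $u\in B$ its last $1$ is in column~$u$.
Delete this row, and in the second case this column, and repeat.
This recovers $(Z,A)$.

The growth is thus at least $\binom{k+j}{j}k!/n^{5r}$.
Let $h=\floor{n/r}$.
As $|C|+mh\le n$, we have $k\ge h-5-j/2$, and so $k!\ge h!/n^{5+j/2}$.
For large $n$ we also have $k+j\ge n/(2r)$, so that $\binom{k+j}{j}\ge((k+j)/j)^j\ge(2\sqrt n)^j$.
The growth is at least $h!\cdot2^j/n^{5r+5}$, which suffices.
\end{proof}

\begin{lemma}\label{lem:example}
The upper bounds of Theorem~\ref{thm:growth} hold.
\end{lemma}
\begin{proof}
Let $E$ be a linear order, and let $R$ consist of pairwise disjoint tuples $(a_1,\dots,a_{r-1},b)$.
Require that $a_1,\dots,a_{r-1}$ are consecutive in increasing order, and that the last entries of all tuples come after all their other entries.
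This class is hereditary and has all crossings, so it is not monadically NIP by Lemma~\ref{lem:contains} and Lemma~\ref{lem:interpret} below.
It has $\binom{2k+j}{j}k!$ structures with $k$ tuples and $j=n-rk$ further vertices.
With $h=\floor{n/r}\ge3$, we have $h!/k!\ge(h/e)^{h-k}\ge(h/e)^{j/r-1}$.
The growth is therefore at most
\[ h!\cdot h\sum_{j\ge0}\frac{\big(n(e/h)^{1/r}\big)^j}{j!}=h!\cdot2^{O(n^{1-1/r})}. \]
For $r=2$, reverse the edges of $E$ which belong to $R$, and forget~$R$.
This gives a hereditary class of tournaments with all crossings and no larger growth.
\end{proof}

\subsection{Interpreting all graphs}
Together with Lemma~\ref{lem:growth} and Theorem~\ref{thm:biorders}, the next lemma proves Theorem~\ref{thm:hard}.
The tuples $\bar x(u)$, and even the tracks, need not be definable.
Instead we use links to match two tracks, and we recognise these tracks by the lengths of gaps left in them.

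\begin{lemma}\label{lem:interpret}
The class $\Fc_\eta$ efficiently interprets the class of all biorders.
\end{lemma}
\begin{proof}
Let $L$ be large enough in terms of $r$ for the use of Ramsey's theorem in Claim~\ref{clm:match}, and let $\kappa=K(L)+1$.
Let $\Gamma$ be an increasing biorder of size~$\kappa$.
By~\eqref{eq:coding}, the matrix $R(\bar x(u),\bar y(w))$ with $u,w\in\Gamma$ has $\kappa$ distinct rows.
As singletons are not linked, Lemma~\ref{lem:rank} gives tracks $p,q$ of $\Fc_\eta$, following $<_1$ and $<_2$ respectively, such that $\{p\}\times\Gamma$ and $\{q\}\times\Gamma$ are $L$-linked in $\Fc_\eta(\Gamma)$.
Note that $p$ and $q$ are in different bundles.
Put $D=m\kappa\ge2$ and $H=32D$.

We build a biorder $U$ partitioned into \emph{blocks}, each of which is a module isomorphic to~$\Gamma$.
We keep the constants of $\Fc_\eta(U)$, and over each block we keep either all tracks or a single track~$c$.
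The block is called \emph{full} or a \emph{$c$-spacer} accordingly.
\begin{itemize}
\item A \emph{core} is an increasing sequence made of a full block, $10m$ $p$-spacers, $20m$ $q$-spacers, and a second full block. There are $H$ vertices over it.
\item To \emph{frame} a set of blocks is to add, in each quadrant around it and for each track $c$, a further $3H+1$ $c$-spacers, arranged in some fixed way.
\item A \emph{gadget} is obtained by framing a core, and then framing the result.
\end{itemize}
Given a biorder $\sigma$, obtain $U$ by replacing each element of $\sigma$ with a module which is a gadget.
Let $S_\sigma\in\Fc_\eta$ be the resulting structure. It is computable in polynomial time.

Let $\delta(a,b)$ be the number of vertices of $S_\sigma$ distinguishing $a$ and~$b$.
This is a metric, and $\delta(a,b)\le t$ is first-order for each fixed~$t$.
If $a,b$ are in the same track and lie over a module $Z$, only vertices over $Z$ distinguish them.
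Thus for $a,b$ in the same track,
\begin{equation}\label{eq:near}
\delta(a,b)\le D\ \text{ over a common block},\qquad \delta(a,b)\le H\ \text{ over a common core}.
\end{equation}

\begin{claim}\label{clm:far}
If $a$ lies over a core and $\delta(a,b)\le3H$, then $b$ lies over the same gadget as $a$ and is in the same bundle.
\end{claim}
\begin{proof}
Let $Z$ be the module formed by the core and its first frame.
Among the vertices of its own track over $Z$, the vertex $a$ has more than $3H$ in-neighbours and more than $3H$ out-neighbours.
A vertex not over $Z$, constant or otherwise, has the same adjacency to all of them.
So $b$ lies over~$Z$.
If $a,b$ were in different bundles, then for some track $c$ and some quadrant, all vertices over the corresponding $c$-spacers of the second frame would distinguish them.
\end{proof}

Let $N(a)=\{b:\delta(a,b)\le D\}$.
Write $a\bowtie b$ if $\delta(a,b)>3D$ and the sets $N(a),N(b)$ are $L$-linked.
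This is a symmetric first-order relation.

\begin{claim}\label{clm:match}
If $a,b$ lie over the same full block, in tracks $p$ and $q$, then $a\bowtie b$.
Conversely, if $a\bowtie b$, then $N(a)$ and $N(b)$ contain vertices over a common full block.
\end{claim}
\begin{proof}
The first assertion follows from the choice of $p,q$, from~\eqref{eq:near}, and from Claim~\ref{clm:far}.

For the second, two vertices of $N(a)$ in the same track are at distance at most $2D=2m\kappa$, and are distinguished by every vertex between them in this track.
So the vertices of $N(a)$ lie over at most $m(2m+2)$ blocks, and likewise for $N(b)$.
Let $v'$ be a uniform array over $[L]$ witnessing the link, with function $F$ and tied positions $i,j$, where $v'_i$ takes values in $N(a)$ and $v'_j$ in $N(b)$.
By Ramsey's theorem, with a number of colours depending only on $r$, we can restrict $v'$ to $r$ indices so that the following hold.
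\begin{itemize}
\item Each $v'_c$ is a fixed element of $C$ or stays in one track of $\Fc_\eta$. The first option is excluded for $v'_i$ and $v'_j$, since $i,j$ are tied.
\item The map $v'_i$ stays over one block $Z$.
\item Each $v'_c$ with values outside $C$ stays over $Z$, or over one quadrant around~$Z$.
\item The order type of the indices in $U$ of $v'_c(s)$ and $v'_{c'}(s')$ depends only on $c,c'$ and the order type of $(s,s')$.
\end{itemize}
Let $W$ be the set of positions $c$ for which $v'_c$ stays over~$Z$.
The order type of the indices of $v'_1(s_1),\dots,v'_r(s_r)$ is then determined by the order types of $\bar s$ on $W$ and on its complement.
By uniformity of $\Fc_\eta(U)$, the set $W$ splits~$F$.
As $i\in W$, we get $j\in W$.
So there are $a'\in N(a)$ and $b'\in N(b)$ over~$Z$.
Since $\delta(a',b')>D$, they are in different tracks by~\eqref{eq:near}, and $Z$ is full.
\end{proof}

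Call $a$ \emph{active} if $a\bowtie b$ for some $b$, and call two vertices \emph{close} if their distance is at most~$H$.
A vertex $z$ is \emph{marked} if there are active vertices $a,a'$ close to $z$ such that, among the vertices $y$ close to $z$, more than $4D$ satisfy $a\to y\to z$ and more than $4D$ satisfy $z\to y\to a'$.

\begin{claim}\label{clm:marked}
Every marked vertex lies over a spacer of a core.
In each core, at most $8D+2$ vertices over the $p$-spacers are unmarked, and the same holds for the $q$-spacers.
\end{claim}
\begin{proof}
Let $z$ be marked, with witnesses $a,a'$.
By Claim~\ref{clm:match}, some $a_0\in N(a)$ lies over a full block.
The vertices close to $z$ are within distance $2H+D$ of~$a_0$.
By Claim~\ref{clm:far}, they all lie over the gadget of $a_0$ and in its bundle~$\beta$.
Suppose that the index of $z$ precedes, for $<_\beta$, all spacers of the core of this gadget.
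Let $y$ be close to $z$ with $a\to y\to z$.
By~\eqref{eq:bundle}, the index of $y$ also precedes these spacers.
There are at most $2D$ such $y$ over the two full blocks.
Any other $y$ precedes the whole core, so that $a\to y\to a_0$, and $y$ is one of the at most $D$ vertices distinguishing $a$ and~$a_0$.
This leaves fewer than $4D$ choices of $y$, a contradiction.
Symmetrically, using $a'$, the index of $z$ does not follow all spacers of the core.
These spacers form an interval of $<_\beta$, so $z$ lies over one of them.

Conversely, let $z$ lie over the $p$-spacers of a core, with more than $4D$ of their vertices on each side.
Choose $a,a'$ in track $p$ over the two full blocks.
By~\eqref{eq:near} and Claim~\ref{clm:match}, they show that $z$ is marked.
The same applies to~$q$.
\end{proof}

For $x\in\sigma$, let $A_x$ and $B_x$ be the sets of marked vertices of the gadget of $x$ in tracks $p$ and~$q$.
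By~\eqref{eq:near} and Claim~\ref{clm:far}, closeness is an equivalence relation on marked vertices, and these sets are its classes.
By Claim~\ref{clm:marked}, $0<|A_x|\le10D<|B_x|$, so a formula can tell the two kinds of classes apart.
By Claims~\ref{clm:far} and~\ref{clm:match}, $x=y$ holds exactly when $a\bowtie b$ for some $a$ close to a vertex of $A_x$ and some $b$ close to a vertex of~$B_y$.
Take as domain the first vertex, for $E$, of each~$A_x$.
The edges between the sets $A_x$ give the first order of $\sigma$, and the edges between the corresponding sets $B_x$ give the second, up to reversals that depend only on~$\eta$.
This interprets $\sigma$ in~$S_\sigma$.
\end{proof}

\section{Binary search tree orders}\label{sec:bst}
We use the search trees of~\cite[Section~7]{GT}, which have a third branch for non-neighbours.
Choose any vertex $x$ as the root, and recursively build a left subtree on its in-neighbours, a central subtree on its non-neighbours, and a right subtree on its out-neighbours.
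Recursively listing the left subtree, then $x$, then the central and right subtrees gives a \emph{BST order}~$<$.
It is computed in polynomial time.
A \emph{subtree} consists of a node and all its descendants, and is an interval of~$<$.

An \emph{ordered crossing} in $(S,<)$ is a coding in $S$ whose tracks are weakly monotone maps to $(V(S),<)$, from $(U,<_1)$ for the positions in $X$, and from $(U,<_2)$ for those in~$Y$.
We show that for BST orders, ordered crossings yield crossings.
The first step is a variant of the extraction lemma of~\cite[Section~4]{GT}.

\begin{lemma}\label{lem:branch}
Among any $6^k$ disjoint non-empty intervals of a BST order, there are $I_1,\dots,I_k$ such that $I_i\subseteq T_{i-1}\setminus T_i$ for some non-empty subtrees $T_0\supseteq\dots\supseteq T_k$.
\end{lemma}
\begin{proof}
The \emph{weight} of a subtree is the number of given intervals that it meets.
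A subtree of weight $w\ge2$ has a child subtree of weight at least $(w-1)/3$.
Let $T_0$ be the whole tree.
Given $T_{i-1}$ of weight $w\ge6$, descend to a heaviest child until reaching a subtree $T_i$ of weight at most $w-3$.
Its weight is at least $(w-3)/3\ge w/6$.
At least three intervals meet $T_{i-1}$ and miss $T_i$, while at most two meet $T_{i-1}$ without being contained in it.
This gives~$I_i$.
\end{proof}

\begin{lemma}\label{lem:bst}
For every $\alpha$ and every biorder $U_0$, there is a biorder $U$ with the following property.
Let $S$ be a structure in which $E$ is an oriented graph of independence number at most $\alpha$, with a BST order~$<$.
If $(S,<)$ has an ordered crossing of $U$, then $S$ has a crossing of~$U_0$.
\end{lemma}
\begin{proof}
We may assume $|U_0|>\alpha$.
Choose a biorder $U_1$ such that every $3$-colouring of its elements has a monochromatic copy of~$U_0$.
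Let $k=|U_1|$ and $N=6^k$.
Let $G$ be the biorder on $[N]^2$ given by the two lexicographic orders, and let $U_2$ be a rich biorder containing $U_0$ and~$G$.
Choose $U$ so that any array over $U$ has a uniform restriction to a copy of~$U_2$.

Restrict the ordered crossing in this way and apply Lemma~\ref{lem:tracks}.
If each non-constant track follows the order required of a crossing, we are done.
Otherwise some injective track $a$ is monotone along one of the two orders and follows the other.
Restrict it to~$G$.
Up to exchanging coordinates, the $N$ sets $\{a(i,j):j\in[N]\}$ span disjoint intervals of $<$, and for $j\ne j'$ the direction of the edge between $a(i,j)$ and $a(i',j')$ depends only on whether $j<j'$.
Apply Lemma~\ref{lem:branch} to these intervals.

Let $u\in U_1$ have ranks $i$ and $j$ in $<_1$ and~$<_2$.
Let $b(u)$ be the vertex of the form $a(\cdot,j)$ in~$I_i$. Then $b$ follows~$<_2$.
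Let $c(u)\in T_{i-1}\setminus T_i$ be the lowest common ancestor of $b(u)$ and the root of~$T_i$.
By the definition of the tree, $c(u)$ has the same adjacency $t(u)$ to all vertices of $T_i$, and a different adjacency to~$b(u)$.
If $u<_1w$, then $b(w),c(w)\in T_i$, and so
\[ \adj(c(u),c(w))=\adj(c(u),b(w))=t(u)\ne\adj(c(u),b(u)). \]
Restrict to a copy of $U_0$ on which $t$ is constant.
Since $|U_0|>\alpha$, this adjacency is an edge, so $c$ follows~$<_1$.
Thus $c$ and $b$ form a crossing for the relation $E$, with constant tracks in the unused positions.
\end{proof}

\section{Extracting forbidden structures}\label{sec:extraction}
An \emph{$L$-grid} in $(S,<)$ consists of intervals $I_1<\dots<I_L$ and $J_1<\dots<J_L$ such that $I_i$ and $J_j$ are $L$-linked in $S$ for all $i,j$.
The goal of this section is the following.

\begin{theorem}\label{thm:nogrid}
Let $\Sc$ be a hereditary dense class containing no obstruction.
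Then there is $L\ge r$ such that for all $S\in\Sc$ and all BST orders $<$ of $S$, there is no $L$-grid in $(S,<)$.
\end{theorem}

The witnesses of a grid together form an array over a cube.
Given a map $f$ from $[N]^3$ to a linear order, call a coordinate $e$ \emph{dominant} if $f(z)\le f(z')$ whenever $z_e<z'_e$, or $f(z)\ge f(z')$ whenever $z_e<z'_e$.
We need a simple form of the lexicographic Ramsey theorem of Fishburn and Graham~\cite{FG}, in which $f$ need not be injective.

\begin{lemma}\label{lem:dominant}
If $N\ge3$ and the comparison between $f(z)$ and $f(z')$ is an invariant function of $(z,z')$, then $f$ has a dominant coordinate.
\end{lemma}
\begin{proof}
After reversing some coordinates, $f$ is non-decreasing in each coordinate separately.
If $e$ is not dominant, then $f(z)>f(z')$ for some $z,z'$ with $z_e<z'_e$.
This remains true when the other coordinates of $z$ are raised to $N$ and those of $z'$ are lowered to~$1$.
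By invariance, $f$ strictly decreases whenever coordinate $e$ increases and the other two decrease.
If no coordinate is dominant, we obtain $f(1,2,3)>f(3,1,2)>f(2,3,1)>f(1,2,3)$.
\end{proof}

\begin{lemma}\label{lem:grid}
For every biorder $U$ there is $L\ge r$ such that any $(S,<)$ with an $L$-grid has an ordered crossing of~$U$.
\end{lemma}
\begin{proof}
For each cell $(i,j)$, fix an array $v^{i,j}$, a relation and two tied positions witnessing that $I_i,J_j$ are linked.
Define an array over $[L]^3$ by $v_c(i,j,s)=v^{i,j}_c(s)$.
For $L$ large enough, Theorem~\ref{thm:ramsey} lets us restrict to a copy of $[N]^3$, with $N=r(|U|+1)$, on which $v$ is uniform in $(S,<)$ and all cells use the same relation $R$ and tied positions~$p,q$.
By uniformity, they also have the same function~$F$.

Using Lemma~\ref{lem:dominant}, assign a dominant coordinate to each track.
Since $v_p(i,j,s)\in I_i$ and $v_q(i,j,s)\in J_j$, we can assign coordinate $1$ to $p$ and coordinate $2$ to~$q$.
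Let $X$ be the set of positions assigned coordinate $1$, and $Y$ its complement.
As $p,q$ are tied, $X$ does not split~$F$.
So there are $\bar s,\bar s'\in[r]^r$ with the same order type on $X$ and the same order type on $Y$, such that $F(\bar s)\ne F(\bar s')$.

Let $i_u,j_u$ be the ranks of $u\in U$ in $<_1,<_2$.
Consider the array over $U$ whose $c$-th track is
\[ u\mapsto v_c\big(i_u,\ j_u,\ r(j_u-1)+s_c\big). \]
The first argument increases along $<_1$ and the other two increase along~$<_2$.
Hence the tracks of $X$ are weakly monotone along $<_1$, and those of $Y$ along~$<_2$.
We have $R(\bar x(u),\bar y(u))=F(\bar s)$ for all~$u$.
For $u\ll w$, the points of the cube used by $\bar x(u)$ precede those used by $\bar y(w)$ in all three coordinates.
So $R(\bar x(u),\bar y(w))$ takes a value $\varepsilon$ which depends only on the order types of $\bar s$ on $X$ and on~$Y$.
Replacing $\bar s$ by $\bar s'$ therefore preserves $\varepsilon$ and changes the value for $u=w$.
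One of the two choices satisfies~\eqref{eq:coding}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogrid}]
Otherwise $\Sc$ has all crossings by Lemmas~\ref{lem:grid} and~\ref{lem:bst}, and contains an obstruction by Lemma~\ref{lem:contains}.
\end{proof}

\section{Reducing the arity}\label{sec:arity}
We now prove Theorem~\ref{thm:encoding}.
Let $L$ be given by Theorem~\ref{thm:nogrid}, let $S\in\Sc$ have $n$ vertices, and compute a BST order~$<$.
We use only that $(S,<)$ has no $L$-grid.
In this section, \emph{bounded} means bounded in terms of $\Sigma$ and $L$, and running times hide bounded factors.

\subsection{Merging intervals}
Testing whether two intervals are linked by exhaustive search would put $L$ in the exponent of the running time.
To avoid this, we work with the links discovered so far.
Let $\Rc$ be a set of $L$-linked pairs of intervals which is symmetric and closed under enlarging either interval.
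Call two intervals \emph{related} if they form a pair of~$\Rc$.

For a partition $\Pc$ into intervals, a \emph{$\Pc$-interval} is a union of consecutive parts.
Let $\nu(I,\Pc)$ be the largest number of disjoint $\Pc$-intervals related to~$I$.
The usual greedy algorithm for intervals computes this number, together with a set of $\nu(I,\Pc)$ parts such that each $\Pc$-interval related to $I$ contains one of them.

\begin{lemma}\label{lem:merge}
One can compute in polynomial time partitions $\Pc_0,\dots,\Pc_{n-1}$ into intervals, starting from singletons and merging two consecutive parts at each step, such that $\nu(I,\Pc_t)\le3d_L$ for all $t$ and all $I\in\Pc_t$.
\end{lemma}
\begin{proof}
Singletons are not linked, so $\Pc_0$ satisfies the bound.
For a fixed $I$, coarsening $\Pc$ cannot increase $\nu(I,\Pc)$.
It is thus enough to find, in any $\Pc$ with $N\ge2$ parts, a union $I$ of two consecutive parts with $\nu(I,\Pc)\le3d_L$.

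Pair the parts from left to right to obtain $\floor{N/2}\ge N/3$ disjoint unions, and suppose that none is suitable.
Form an $N\times N$ matrix with a column for each part and a row for each union, completed by zero rows.
For each union $I$, choose more than $3d_L$ disjoint $\Pc$-intervals related to $I$, and put a $1$ in row $I$ at the first part of each.
Apply Theorem~\ref{thm:geneson}.
When a cell has two ones in row $I$, the interval starting at the first of them is contained in the columns of this cell.
The row and column intervals therefore form an $L$-grid, a contradiction.
\end{proof}

Let $G_t$ be the graph on $\Pc_t$ in which distinct parts are adjacent when they are related.
It has maximum degree at most $3d_L$, and $G_0$ has no edges.
Adjacent parts of $G_{t-1}$ lie in equal or adjacent parts of~$G_t$.
The two graphs differ only at the part created at time~$t$.

\subsection{Local types}
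From now on, tuples have length between $1$ and $r$, and distinct entries.
The \emph{box} of a tuple $\bar a$ at time $t$ is the sequence of parts of $\Pc_t$ containing its entries.
Let $W_t(\bar a)$ be the union of the parts which are neither in this box nor adjacent in $G_t$ to a part of it.
Write $\bar a\equiv_t\bar b$ if $\bar a$ and $\bar b$ have the same box and the same atomic type over $W_t(\bar a)$.
The classes of $\equiv_t$ are the \emph{types} at time~$t$.

\begin{lemma}\label{lem:types}
One can compute in time $n^{O(r)}$ a set $\Rc$ and partitions as in Lemma~\ref{lem:merge} such that, at every time, each box has a bounded number of types.
\end{lemma}
\begin{proof}
Start with $\Rc=\varnothing$ and apply Lemma~\ref{lem:merge}.
Consider a time $t$, a box $(I_1,\dots,I_\ell)$, and the corresponding set~$W$.
Let $\Hc$ consist of $I_1,\dots,I_\ell$ and, for each $i$, of at most $3d_L$ parts meeting all $\Pc_t$-intervals related to~$I_i$.
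Note that $\Hc$ includes all neighbours of each $I_i$ in~$G_t$.
So $W$ is partitioned into a bounded number of \emph{pieces}: the parts of $\Hc$ contained in $W$, and the maximal intervals disjoint from all parts of~$\Hc$.
No piece is related to any~$I_i$.

Consider all matrices of Lemma~\ref{lem:rank} in which the sets $A_p$, $p\in X$, are among $I_1,\dots,I_\ell$, and the sets $A_q$, $q\notin X$, are pieces.
If one of them has more than $K(L)$ distinct rows, we find a linked pair of intervals outside~$\Rc$.
We add it to $\Rc$, close under symmetry and enlargement, and start again.
This happens at most $n^4$ times.

In the end, for every time and box, each of these boundedly many matrices has at most $K(L)$ distinct rows.
The atomic type of $\bar a$ over $W$ is determined by the contents of the boundedly many rows indexed by sequences of entries of~$\bar a$.
This bounds the number of types.
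\end{proof}

Join two positions of a tuple when their entries lie in equal or adjacent parts of~$G_t$.
The components of this graph are the \emph{components} of the tuple at time $t$, and the tuple is \emph{connected} if there is only one.
This depends only on the box, so we may speak of connected types.
A connected tuple remains connected at later times.
As $G_t$ has bounded degree, each part of $\Pc_t$ occurs in the boxes of boundedly many connected types.

\begin{lemma}\label{lem:compose}
The relation $\equiv_{t-1}$ refines $\equiv_t$.
Moreover, replacing each component of $\bar a$ at time $t$ by an $\equiv_t$-equivalent tuple does not change the type of $\bar a$ at time~$t$.
\end{lemma}
\begin{proof}
The first assertion holds because $W_t(\bar a)\subseteq W_{t-1}(\bar a)$.
For the second, replace the components one at a time.
If $\bar a'$ is a component, then $W_t(\bar a')$ contains $W_t(\bar a)$ and all the parts used by the other components.
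Hence replacing $\bar a'$ preserves every atomic formula with parameters in $W_t(\bar a)$.
\end{proof}

\subsection{The binary structure}
A tuple $\bar a$ of length $\ell\ge2$ is disconnected at time $0$ and connected at time $n-1$.
Let $t$ be the first time at which it is connected.
Let $\pi=(\pi_1,\dots,\pi_h)$ be the partition of $[\ell]$ into its components at time $t-1$, listed by least element, and let $\tau_1,\dots,\tau_h$ be the types of these components at time $t-1$.
The \emph{gate} of $\bar a$ is $\gamma=(t,\pi,\tau_1,\dots,\tau_h)$.
We call $t$ its \emph{time}, and $\tau_i$ its $i$-th \emph{input}.
The gate of a tuple $(a)$ of length one is the vertex $a$ itself, with time~$0$.

The \emph{content} $[\gamma]$ is the set of tuples whose gate is~$\gamma$.
For $\ell\ge2$, it consists of all tuples whose restriction to each $\pi_i$ belongs to~$\tau_i$.
By Lemma~\ref{lem:compose}, the content of a gate of time $t$ lies in a single connected type at each time $t'\ge t$.

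Let $B$ be the binary structure whose vertices are the gates, with the following relations.
\begin{itemize}
\item For $i\in[r]$, $E_i(\gamma',\gamma)$ holds when $[\gamma']$ is contained in the $i$-th input of~$\gamma$.
\item Unary predicates record the length $\ell$, the partition $\pi$, and the common atomic type of the tuples in~$[\gamma]$.
\end{itemize}
Its signature depends only on $\Sigma$, and it can be computed in time $n^{O(r)}$.
Note that $E_i(\gamma',\gamma)$ forces $\gamma'$ to have a smaller time than $\gamma$, because inputs are connected types.
The following completes the proof of Theorem~\ref{thm:encoding}.

\begin{proposition}
There is an interpretation $\Phi$, depending only on $\Sigma$, with $\Phi(B)=S$.
The number of gates of each time $t\ge1$ is bounded.
A contraction sequence for $B$ of bounded width can be computed in time $n^{O(r)}$.
\end{proposition}
\begin{proof}
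We define formulas $\phi_\ell(\bar x,z)$ expressing that $\bar x\in[z]$, by induction on $\ell\le r$.
The formula $\phi_1(x,z)$ says that $x=z$ and that $z$ has length one.
For $\ell\ge2$, let
\[
\phi_\ell(\bar x,z)=\bigvee_\pi\Big(z\text{ has partition }\pi\ \wedge\ \bigwedge_i\exists z_i\,\big(E_i(z_i,z)\wedge\phi_{|\pi_i|}(\bar x|_{\pi_i},z_i)\big)\Big),
\]
where $\pi$ ranges over the partitions of $[\ell]$ with at least two parts.
This is correct because a connected type is the union of the contents of the gates of its tuples.
The interpretation $\Phi$ keeps the gates of length one.
To evaluate a relation, it removes repeated arguments, finds the gate of the resulting tuple, and reads its atomic type.

If a gate has time $t\ge1$, its tuples become connected at time $t$, so they meet the newly created part.
Their box therefore lies within distance $r$ of this part in~$G_t$.
This leaves boundedly many choices for the box at time $t-1$, and hence for the gate.

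Define a partition $\Qc_t$ of $V(B)$ as follows.
Each gate of time greater than $t$ is a singleton.
The other gates are grouped according to the connected type at time $t$ that contains their content; call these parts \emph{old}.
Then $\Qc_0$ consists of singletons, $\Qc_{t-1}$ refines $\Qc_t$, and $\Qc_{n-1}$ has boundedly many parts.
Let $\Qc_n$ be the partition with one part.
A box at time $t$ is covered by at most $2^r$ boxes at time $t-1$, and there are boundedly many gates of time~$t$.
So each part of $\Qc_t$ is a union of at most $s$ parts of $\Qc_{t-1}$, where $s$ is bounded.

We claim that the error degree of each $\Qc_t$ is at most some bounded~$d$.
Let $\gamma$ be a gate of time greater than~$t$.
It is homogeneous to every other singleton.
It sends no edge to an old part.
Its inputs are unions of types at time $t$, so for each $i$, either all or none of the gates $\gamma'$ of an old part satisfy $E_i(\gamma',\gamma)$.
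Thus $\{\gamma\}$ is homogeneous to all other parts.
Now consider two old parts joined by an edge $E_i(\gamma',\gamma)$.
A tuple of $[\gamma']$ is then a subtuple of a tuple of $[\gamma]$, so the boxes of the two corresponding connected types share a part of~$\Pc_t$.
For a given connected type, this happens with boundedly many others, which proves the claim.

Finally, pass from $\Qc_{t-1}$ to $\Qc_t$ by merging two parts at a time, in any order.
Two intermediate parts can fail to be homogeneous only if they lie in equal or non-homogeneous parts of~$\Qc_t$.
The resulting contraction sequence has width at most $s(d+1)$.
\end{proof}

\end{document}
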